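\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ht}{\mathscr{H}^2}
\newcommand{\Cp}{C_\varphi}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\jt}{\langle t\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Linear symbols of infinite dimension]{Exact asymptotics for approximation numbers of composition operators with linear symbols of infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi(s)=c_1+\sum_{j=1}^d c_{q_j}q_j^{-s}$, where the integers $q_j$ are independent and $\Real c_1-\sum_j|c_{q_j}|=1/2$. Queff\'elec and Seip estimated the approximation numbers $a_n$ of the associated composition operator on the $H^2$ space of Dirichlet series up to a power of $\log n$ when $d<\infty$. For $d=\infty$, they showed that $a_n$ decays faster than any power of $n$. Here $a_n$ is determined up to a factor $1+o(1)$ for all $2\le d\le\infty$, with no further condition on the coefficients. The formula is the value of a weighted extremal problem for Blaschke products, and it contains a factor reflecting the discreteness of the frequencies $\log j$. An explicit Weyl law in terms of Bessel functions follows for all such symbols; it gives $a_n$ up to $1+o(1)$ when $\sum_j|c_{q_j}|^{1/2}<\infty$. The proof rests on a free boundary problem, which is solved by means of a monotone integral equation.
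\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Gordon and Hedenmalm \cite{GH} described the symbols $\varphi$ for which $\Cp f:=f\circ\varphi$ is bounded on the Hilbert space $\Ht$ of Dirichlet series with square-summable coefficients. This paper concerns the linear symbols
\begin{equation}\label{symbol}
\varphi(s)=c_1+\sum_{j=1}^d c_{q_j}q_j^{-s},\qquad c_{q_j}\ne0,\qquad R:=\sum_{j=1}^d|c_{q_j}|=\Real c_1-\frac12,
\end{equation}
where the integers $q_j\ge2$ are multiplicatively independent and $d$ may be infinite. Write $\C_\theta$ for the half-plane $\Real s>\theta$. The last condition in \eqref{symbol} says that $\varphi(\C_0)$ touches the boundary of $\C_{1/2}$. The operator $\Cp$ is then bounded, and it is compact exactly when $d\ge2$ \cite{Ba,FQV}.

The approximation number $a_n(\Cp)$ is the distance from $\Cp$ to the operators of rank less than $n$. We write $f\ll g$ for $|f|\le Cg$, $f\asymp g$ for a two-sided estimate, and $f\sim g$ for $f/g\to1$. Our starting point is \cite[Theorem~1.3]{QS}.

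\begin{theoremA}[Queff\'elec--Seip]
If $d<\infty$, then $n^{-(d-1)/2}\ll a_n(\Cp)\ll(n/\log n)^{-(d-1)/2}$. If $d=\infty$, then $\Cp$ belongs to every Schatten class.
\end{theoremA}

Bayart and Brevig \cite{BB} extended the first assertion to a class of polynomial symbols, with a similar logarithmic gap, and the spaces $\mathscr H^p$ were treated in \cite{BQS}. For Dirichlet series symbols, Brevig and Perfekt \cite{BP2} characterized compactness, and Bayart and Kouroupis \cite{BK} gave criteria for membership in Schatten classes. Norms of operators with linear symbols are studied in \cite{BP1,FGMM}. In the unit disc, two-sided estimates for approximation numbers of at most polynomial decay are given in \cite{EE}. To our knowledge, even the order of magnitude of $\log a_n(\Cp)$ has not been determined when $d=\infty$. This case is our main concern.

We attach to $\varphi$ the weight
\[ w(s):=\inf_{k=0,1,2,\dots}\frac{\|(\varphi-c_1)^k\|_{\Ht}}{|s-c_1|^k} \]
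and, for $y\ge1$, the extremal quantity
\[ W(n,y):=\inf_B\ \sup_{s\in\C_{1/2}}\big|y^{1/2-s}B(s)\big|\,w(s). \]
Here $B$ ranges over the Blaschke products of degree $n$ in $\C_{1/2}$.

\begin{theorem}\label{main}
For every symbol \eqref{symbol} with $2\le d\le\infty$,
\[ a_n(\Cp)\sim R^{-1/2}\,W(n,\sqrt n),\qquad n\to\infty. \]
\end{theorem}

The parameter $\sqrt n$ is of arithmetic origin: on the scale of $a_n(\Cp)$, the space $\Ht$ behaves as though the frequencies below $\log\sqrt n$ were missing. It cannot be dropped. If $|c_{q_j}|\asymp1/(j\log^2(j+1))$, we shall see that $W(n,n^\alpha)/a_n(\Cp)\to\infty$ for every $0\le\alpha<1/2$.

The proof also solves the extremal problem asymptotically, by a convergent iteration (Lemma~\ref{exist} and Theorem~\ref{param}). This leads to explicit formulas. Let $I_0$ be the modified Bessel function, put $\rho_j:=|c_{q_j}|/R$, and set
\[ V(t):=t-\frac14\log(4\pi t)-\frac12\sum_{j=1}^d\log I_0(2\rho_jt),\qquad
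\mathcal N(E):=\frac1\pi\int_0^\infty\sqrt{\frac{2(E-V(t))_+}{t}}\,dt. \]

\begin{theorem}\label{weyl}
Let $\varphi$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(a)] We have $\mathcal N\big(-\log(\sqrt R\,a_n(\Cp))\big)\sim n$.
\item[(b)] If $\sum_j\sqrt{\rho_j}<\infty$, then $a_n(\Cp)\sim R^{-1/2}\exp(-\mathcal N^{-1}(n))$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{examples}
{\rm(a)} If $d=\infty$ and $\rho_j\sim Aj^{-\beta}$ with $\beta>1$, then
\[ \log\frac1{a_n(\Cp)}\sim\Big(\frac{C_\beta}2\Big)^{\frac{\beta}{\beta+1}}
\Big(\frac{\pi\sqrt A\,n}{\beta\,\mathrm B(\beta/2,3/2)}\Big)^{\frac2{\beta+1}},\qquad
C_\beta:=\int_0^\infty\big(x^{-\beta}-\log I_0(x^{-\beta})\big)\,dx, \]
where $\mathrm B$ is Euler's beta function.

{\rm(b)} If $d=\infty$ and $\rho_j\asymp e^{-\lambda j}$, then $\log(1/a_n(\Cp))\sim(\log n)^2/(2\lambda)$.

{\rm(c)} If $2\le d<\infty$, then $a_n(\Cp)\sim R^{-1/2}(\rho_1\cdots\rho_d)^{-1/4}\big(\sqrt{d-1}/(2\pi n)\big)^{(d-1)/2}$.
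\end{corollary}

Extremal problems for Blaschke products were tied to widths by Fisher and Micchelli \cite{FM}. Strong asymptotics for embeddings over fixed interior domains go back to Parfenov \cite{Pa}, and Green capacity gives the $n$th root asymptotics for composition operators on the disc \cite{LQR}. As in \cite{QS}, we bound $a_n$ from above by using divisibility by a Blaschke product and from below by using a model space. We construct the Blaschke product outside a free boundary and then correct it, in the spirit of Faber polynomials and of the quasipolynomials of Hedenmalm and Wennman \cite{HW}. The appearance of $\sqrt n$ is akin to the square root threshold for polynomials sampled at equally spaced points \cite{CR}.

Section~\ref{prelim} reduces the problem to an embedding with a radial measure. Section~\ref{free} solves the free boundary problem, and Section~\ref{blaschke} constructs the Blaschke products. The passage to Dirichlet series is made in Section~\ref{dirichlet}. The two theorems are proved in Sections~\ref{proof1} and~\ref{proof2}, and Section~\ref{end} records what remains open.

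\section{Preliminaries}\label{prelim}

Throughout, $2\le d\le\infty$, and constants may depend on $\varphi$.

\subsection{Normalization}
We replace the variable $s$ of $\C_{1/2}$ by $1/2+i\Imag c_1+Rs$. Then $\Ht$ becomes the space $\mathscr D$ of functions
\[ f(s)=\sum_{j\ge1}\alpha_jj^{-1/2}e^{-y_js},\qquad y_j:=R\log j,\qquad\|f\|_{\mathscr D}^2=\sum_j|\alpha_j|^2, \]
on $\C_0$. We use interchangeably the coordinates $s$, $z$, and $\zeta$, where
\[ z=1-s=e^{-\zeta},\qquad\zeta=x+i\theta. \]
Put $m_k:=R^{-2k}\|(\varphi-c_1)^k\|_{\Ht}^2$, so that $w=\inf_k\sqrt{m_k}\,e^{kx}$. The powers of $\varphi-c_1$ are mutually orthogonal by the independence of the $q_j$. Hence (compare \cite{BP1,FGMM})
\begin{equation}\label{norm}
\|\Cp f\|^2=\sum_km_k|f_k|^2\qquad\text{if } f=\sum_kf_kz^k.
\end{equation}

\subsection{The moments}
For $i=1,2$, set $D_i(t):=\sum_j\min(1,\rho_jt)^i$. These functions increase, $D_i(t)/t^i$ decreases to $0$, and $1\ll D_2\le D_1$ for $t\ge1$. If $d=\infty$, then $D_2(t)\to\infty$.

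\begin{lemma}\label{U}
There is a smooth function $U$ on $[0,\infty)$, with $U'>0$, $U''<0$, and $kU''(k)>-1$, that extends analytically to a sector $\Sigma=\{|k|>k_0,\ |\arg k|<\alpha_0\}$ and has the following properties.
\begin{itemize}
\item[(a)] In $\Sigma$, we have $\Real U'>0$, $|k^iU^{(i)}(k)|\asymp D_i(|k|)$ for $i=1,2$, and $kU'''(k)\ll|U''(k)|$.
\item[(b)] As $k\to\infty$, we have $m_k\sim e^{-2U(k)}$, $U'\sim V'$, $U''\sim V''$, and $U-V\ll kU'(k)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\ell(v):=v-\log I_0(v)$, so that $V(t)=\frac12\sum_j\ell(2\rho_jt)-\frac14\log(4\pi t)$. On $[0,\infty)$, we have $\ell'>0>\ell''$. The zeros of $I_0$ are imaginary, and $\ell'(v)=1/(2v)+O(|v|^{-2})$ for $|\arg v|\le\pi/3$. Thus the first two derivatives of each term $\frac12\ell(2\rho_jt)$ are asymptotic to those of $\frac14\log t$. Since there are at least two terms,
\[ tV'(t)\asymp D_1(t),\qquad -t^2V''(t)\asymp D_2(t) \]
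for large real $t$, and the upper bounds persist for $|\arg t|\le\pi/4$. By Cauchy's estimates, $|V^{(i)}(t)/V^{(i)}(|t|)-1|\le1/2$ in a narrower sector.

The map $t\mapsto k=t(1-V'(t))$ has derivative tending to $1$. It therefore has an analytic inverse far out in a smaller sector, where we define
\[ U(k):=k+k\log(t/k)-t+V(t). \]
Then $U'(k)=\log(t/k)=-\log(1-V'(t))$. After shrinking the sector, this gives (a) and the last three statements in (b). Since $kU''(k)\to0$, we can continue $U$ to $[0,\infty)$ as required.

Integrating $|\exp(t\sum_j\rho_jz_j)|^2$ over the torus, we get
\[ M(t):=\prod_jI_0(2\rho_jt)=\sum_{l\ge0}\frac{m_lt^{2l}}{l!^2}. \]
The function $M$ is a product of factors $1+at^2$ with $a>0$. Hence the numbers $m_lt^{2l}/(l!^2M(t))$ form the distribution of a sum of independent Bernoulli variables. Its mean is $k-1/4$ and its variance is $v\sim k/2$. Its characteristic function has modulus at most $e^{-v(1-\cos\theta)}$, so the central limit theorem may be applied under the Fourier inversion integral. For integers $k$, this gives $m_kt^{2k}/(k!^2M(t))\sim(\pi k)^{-1/2}$. Stirling's formula now yields $m_k\sim e^{-2U(k)}$.
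\end{proof}

In particular, $w=0$ for $|z|\ge1$. Put $Q(k):=U(k)-kU'(k)$. We have $Q'(k)=k|U''(k)|$, and $U'(j)\ll\min(1,kU'(k)/j)$ when $j\le k$ and $k$ is large. Integration gives, for large $k$,
\begin{equation}\label{UQ}
Q(k)\gg\log k+k^2|U''(k)|,\qquad U(k)\ll kU'(k)\log(1/U'(k)).
\end{equation}

\subsection{A radial measure}
\begin{lemma}\label{measure}
There is a finite measure $\mu$ on $(0,\infty)$ such that the total mass of $d\mu_k(x):=e^{2U(k)-2kx}d\mu(x)$ tends to $1$ as the real parameter $k$ tends to $\infty$. In the variable $v$ defined by
\begin{equation}\label{v}
x=U'(k)+v\,|U''(k)|^{1/2},
\end{equation}
the density of $\mu_k$ converges, locally uniformly on an open interval $\mathcal I$, to a positive continuous probability density $\varpi$ on $\mathcal I$.
\end{lemma}

\begin{proof}
If $d<\infty$ and $\alpha=(d-1)/4$, then $U(k)=\alpha\log k+C+o(1)$, $U'\sim\alpha/k$, and $U''\sim-\alpha/k^2$. A multiple of $x^{2\alpha-1}dx$ on $(0,1)$ will do.

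If $d=\infty$, let $\mu$ be the image of $e^{-2Q(j)}(|U''(j)|/\pi)^{1/2}dj$, $j>k_0$, under $x=U'(j)$. It is finite because $|U''|^{1/2}\ll Q'$. Then $\mu_k$ is the image of
\[ e^{-2\Delta(j)}(|U''(j)|/\pi)^{1/2}dj,\qquad\Delta(j):=\int_k^j(l-k)|U''(l)|\,dl. \]
Fix $L$. The range $|j-k|\le L|U''(k)|^{-1/2}$ has length $o(k)$, so there $U''(j)\sim U''(k)$ and the density tends to $\pi^{-1/2}e^{-v^2}$. Outside this range, Lemma~\ref{U}(a) gives $|j-k||U''(j)|^{1/2}\gg L$ for large $k$. The remaining mass is therefore $\ll L^{-1}\int e^{-2\Delta}|d\Delta|\le L^{-1}$.
\end{proof}

For $f$ analytic in $|z|<1$, put
\[ \|f\|_\mu^2:=\iint|f|^2\,d\mu(x)\frac{d\theta}{2\pi}. \]
Let $J$ be the embedding of $\mathscr D$ into the Hilbert space with this norm. By \eqref{norm}, for each $\delta>0$, the norms $\|Jf\|_\mu$ and $\|\Cp f\|$ agree up to a factor $1+\delta$ on the functions vanishing to some fixed order $l$ at $z=0$. By the minimax principle,
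\begin{equation}\label{JC}
a_{n+l}(\Cp)\le(1+\delta)a_n(J),\qquad a_{n+l}(J)\le(1+\delta)a_n(\Cp).
\end{equation}

\subsection{Restriction to curves}
Let $H^2$ be the Hardy space of $\C_0$, with $\|g\|^2=\frac1{2\pi}\int|g(it)|^2dt$.

\begin{lemma}\label{curves}
For $g$ in $H^2$, we have $\int_0^{2\pi}\sup_{x>0}|g|^2d\theta\ll\|g\|^2$. If $h>0$ is $2\pi$-periodic and $|h'|\le\delta\le1/4$, then the integral of $|g|^2d\theta/2\pi$ over the curve $x=h(\theta)$ is at most $(1+C\sqrt\delta)\|g\|^2$.
\end{lemma}

\begin{proof}
The map $g\mapsto g(1/s)/s$ is unitary on $H^2$, and $1/s$ takes the circle $|z|=1$ to a vertical line. Hence $\int_{|z|=1}|g|^2d\theta/2\pi\le\|g\|^2$, and the first claim is the radial maximal theorem. If $g_0(\theta)$ denotes the values on this circle, then the value on the curve is
\[ \frac1\pi\int_{-\infty}^\infty g_0(\theta+vh(\theta))\frac{dv}{1+v^2}. \]
For $|v|\le\delta^{-1/2}$, we use Minkowski's inequality and a change of variable with derivative $1+O(\sqrt\delta)$. The rest is at most $C\sqrt\delta$ times the Hardy--Littlewood maximal function of $g_0$.
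\end{proof}

\section{A free boundary problem}\label{free}

We seek a harmonic function $u$, vanishing on $\Real s=0$, such that $e^{-u}w$ has a ridge of nearly constant height along a closed curve $\Gamma$. We parametrize the annulus between the line and $\Gamma$ by $\tau=\sigma+it$, with $0<\sigma<1/2$ and $t$ taken modulo a large number $T$. Put
\[ \omega:=2\pi/T,\qquad\jt:=1+\operatorname{dist}(t,T\Z),\qquad\tau_t:=1/2+it. \]
From now on, asymptotic statements refer to $T\to\infty$ and are uniform in $t$.

\subsection{An integral equation}
Let $P(t):=1/\cosh\pi t$. If a bounded harmonic function in a vertical strip of width $1$ equals $h(t)$ on both edges, then it equals $P*h$ on the middle line. The function
\[ \Theta(\tau):=\prod_{m\in\Z}\Big(-\tan^2\frac{\pi(\tau-imT)}2\Big) \]
is analytic for $|\sigma|\le1/2$, unimodular on the edges, and nonnegative on $\sigma=0$. Its zeros are double and lie at $iT\Z$. Consider the system
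\begin{equation}\label{system}
k=P*\xi,\qquad\xi(t)=\Theta(it)\exp\big(P*(\log k+U'(k))(t)\big).
\end{equation}

\begin{lemma}\label{exist}
For large $T$, the system \eqref{system} has a unique positive, continuous, even, $T$-periodic solution $k$. It is smooth, depends continuously on $T$, and is the limit of a monotone iteration. If $k_*$ is defined by $U'(k_*)=\log\cosh(\omega/2)$, then $k_*\gg T^2$ and
\begin{equation}\label{apriori}
k(t)\gg k_*\jt^2/T^2,\qquad X(t):=U'(k(t))\ll\jt^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We use the standard argument for monotone concave maps \cite{Kr}. Write \eqref{system} as $k=\mathcal Ak$. Since $\log k+U'(k)$ increases and $U'$ decreases, $\mathcal A$ preserves order and $\mathcal A(\lambda k)<\lambda\mathcal Ak$ for $\lambda>1$. Considering the maximum of the ratio of two solutions, we get uniqueness.

Put $k^\circ(t):=1-\cos\omega t/\cosh(\omega/2)\asymp\jt^2/T^2$. Then $k^\circ=P*(1-\cos\omega t)$. The function $1-\cosh\omega\tau$ has the same zeros as $\Theta$, and its modulus on $\sigma=\pm1/2$ is $\cosh(\omega/2)k^\circ$. Thus every positive multiple of $k^\circ$ solves \eqref{system} when $U'$ is replaced by the constant $U'(k_*)$. It follows that $k_*k^\circ/2\le k_*$ is a subsolution, and that large multiples of $k^\circ$ are supersolutions. The iterates of the subsolution increase to a solution, which is smooth because it is a convolution with $P$. Uniqueness and the Arzel\`a--Ascoli theorem give continuity in $T$, also for the derivatives.

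Finally, $U'(k_*)\asymp T^{-2}$ and $k_*U'(k_*)\gg1$ give $k_*\gg T^2$, and $X\le U'(k_*k^\circ/2)\ll U'(k_*)/k^\circ\ll\jt^{-2}$.
\end{proof}

\subsection{The conformal map}
Let $\Xi=\Theta e^h$, where $h$ is analytic and $iT$-periodic in $|\sigma|<1/2$, real on $\sigma=0$, and has real part $\log k+X$ on both edges. Let $K$ be analytic and $iT$-periodic in $0<\sigma<1$, real on $\sigma=1/2$, with real part $\xi$ on both edges. Both functions are smooth up to the edges and real on the real axis, and $\Real K>0$ inside the strip. By \eqref{system},
\[ \Xi(it)=\xi(t),\qquad K(\tau_t)=k(t). \]
We define $s$, $z$, and $\zeta$ as functions of $\tau$ by
\[ z=1-s=e^{-\zeta}:=K/\Xi. \]
The curve $\Gamma$ is the image of $\sigma=1/2$, and on it $x=X(t)$.

Since $K-\Xi$ is imaginary on $\sigma=0$, the function $s$ extends to $|\sigma|\le1/2$ with $s(-\bar\tau)=-\overline{s(\tau)}$. We have $K(0)=0$, and $K'(0)>0$ by Hopf's lemma. Thus the poles of $s$, which lie at $iT\Z$, are simple with a residue $r>0$. Since $|z|<1$ on $\Gamma$, the minimum principle gives first $\Real s>0$ and then $\Real(1/s)\ge\sigma$ for $0<\sigma\le1/2$. Write $s(it)=i\vartheta(t)$ and take normal derivatives. We find that the odd function $\vartheta$ increases from $-\infty$ to $\infty$ on $(0,T)$, and that $(-1/\vartheta)'\ge1$. Therefore
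\begin{equation}\label{theta}
|\vartheta(t)|\le1/|t|,\qquad 0<|t|\le T/2.
\end{equation}

Next put
\[ \Phi(\tau):=\int_0^\tau\Xi s'\,d\tau,\qquad u:=\Real\Phi,\qquad\nu:=\frac1{2\pi}\int_0^T\xi\vartheta'\,dt. \]
Then $u=0$ on $\sigma=0$, $\Phi(\tau+iT)=\Phi(\tau)+2\pi i\nu$, and $d\Phi=K\,d\zeta$. Along $\Gamma$, we have $du=k\,dX=-dQ(k)$. Hence
\begin{equation}\label{E}
E:=u(\tau_t)+Q(k(t))
\end{equation}
does not depend on $t$. Since $\Phi-\nu\omega\tau$ is periodic, the mean of $u(\tau_t)$ is $\pi\nu/T$, and so
\begin{equation}\label{mean}
E=\frac{\pi\nu}T+\frac1T\int_0^TQ(k(t))\,dt.
\end{equation}
The numbers $r$, $\nu$, and $E$ are continuous functions of $T$.

\begin{lemma}\label{geometry}
Put $\gamma(t):=|\zeta'(\tau_t)|$ and $\Lambda(t):=\gamma(t)\jt$. There is a constant $c>0$ such that the following hold.
\begin{itemize}
\item[(a)] $\log T\ll E\ll\min k$ and $E\ll\nu\ll ET$. In particular, $\max X\to0$.
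\item[(b)] $\tau s(\tau)\to1$ and $\Xi(\tau)/E\to-2\tau^2$, locally uniformly for $|\sigma|<1/2+c$.
\item[(c)] $K$ and $\zeta$ continue analytically to the discs $|\tau-\tau_t|<c\jt$. There $s\ll1/\jt$ and
\[ \frac{K(\tau)}{k(t)}=1+O\Big(\frac{|\tau-\tau_t|}{\jt}\Big),\qquad
\frac{\zeta'(\tau)}{\gamma(t)}=1+o(1)+O\Big(\frac{|\tau-\tau_t|}{\jt}\Big). \]
\item[(d)] $X+\jt^{-C}\ll\gamma\ll\jt^{-2}$, $X=o(\Lambda)$, $U(k)=o(k\Lambda)$, and $E\ll k\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Estimates in the strip.} The bounded harmonic function $\arg K$ equals $\mp\arctan\vartheta$ on the edges of $0<\sigma<1$. By \eqref{theta} and the exponential decay of the Poisson kernel of a strip, it is $O(1/\jt)$. The first two derivatives of $\log k$, and hence of $X$, are then $O(1/\jt)$. This implies $h'\ll1/\jt$ for $|\sigma|\le1/2$.

In $0<\sigma<1/2$, the function $\log|z|$ is the Poisson integral of its boundary values $\frac12\log(1+\vartheta^2)$ and $-X$. Moreover, $\arg z=\arg K-\Imag h-\arg\Theta$. Using \eqref{apriori} and reflection, we obtain
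\begin{equation}\label{strip}
|s|+\Big|\frac{\Xi}{k(t)}-1\Big|+\Big|\frac K{k(t)}-1\Big|+\frac{|\Xi'|}{k(t)}\ll\frac1{\jt}\qquad(|\sigma|\le1/2,\ \jt\ge2).
\end{equation}
Integration by parts along a horizontal segment gives $u(\tau_t)\ll k(t)$ for $\jt\ge2$. Since $\log k$ is Lipschitz, \eqref{E} shows that $E\le C(1+k(t))$ for every $t$. On the other hand, \eqref{mean}, \eqref{apriori}, and \eqref{UQ} give $E\gg\log T$ and $\nu\ll ET$. This proves (a), except for $\nu\gg E$.

\emph{The local limit.} By the maximum principle, $|s^2\Theta|\le4$ for $|\sigma|\le1/2$. Also $|z|\ge e^{-\max X}$ for $0<\sigma\le1/2$. We have $|\arg K|\le\pi|\sigma-1/2|$, so Harnack's inequality shows that $K$ maps a fixed strip about $\sigma=1/2$ into $\Sigma$. In that strip, the identity
\[ z(\tau)\overline{z(1-\bar\tau)}=e^{-2U'(K(\tau))} \]
continues $z$ boundedly across $\sigma=1/2$. The functions $\tau s(\tau)$ thus form a normal family.

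Let $s_*$ be a limit of the functions $s$. Since $\Theta(1/2)<0$, we have $z(1/2)<0$ and $s_*(1/2)=2$. The inequalities $\Real s_*\ge0$ and $|1-s_*|\ge1$ mean that $0\le\Real(1/s_*)\le1/2$ for $0<\sigma<1/2$. The boundary values are $0$ and $1/2$ outside a discrete set. Hence $s_*=1/\tau$.

By dominated convergence, $\arg K\to\arg(\tau(1-\tau))$, and so $K/k(0)\to4\tau(1-\tau)$ for $0<\sigma<1$. The locally bounded functions $\Xi/k(0)$ therefore tend to $-4\tau^2$, and $\Phi/k(0)\to4\tau$. As $Q(k)=o(k)$, we get $E\sim2k(0)$ from \eqref{E}. This proves (b). It also gives $\nu\gg E$, because $\xi\vartheta'>0$.

\emph{Continuation.} The identities
\begin{equation}\label{recursion}
K(\tau+1)=K(\tau)\frac{1+s(\tau)}{1-s(\tau)},\qquad1-s(\tau+1)=\frac{e^{-2U'(K(\tau+1))}}{1+s(\tau)}
\end{equation}
hold on $\sigma=-1/2$, where they say that $K$ is real and $|z|=e^{-X}$ on $\Gamma$. By Morera's theorem, they continue $K$ and $s$ to the right as long as $s$ is small and $K$ stays in $\Sigma$.

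Let $t_0$ be a large constant and suppose that $\jt\ge t_0$. While $s\ll1/\jt$ and $|K|\asymp k(t)$, one step of \eqref{recursion} changes $\log K$ by $O(1/\jt)$ and $s$ by $O(|s|^2+X)=O(\jt^{-2})$. Starting from \eqref{strip}, we may thus take $c\jt$ steps for a small constant $c$, keeping $s\ll1/\jt$ and $K/k(t)$ close to $1$. Reflection of $s$ and $\Xi$ covers negative $\sigma$.

We claim that $\Real s>0$ in the part of this region where $\sigma>0$. By \eqref{recursion}, $\Real s(\tau)\ge0$ implies $|1-s(\tau+1)|<1$. So only the rectangle $1/2\le\sigma\le1$, $\jt\ge t_0$, needs attention. The claim holds on its vertical sides. For large $T$, it holds on the horizontal sides by (b) and \eqref{recursion}. The minimum principle proves the claim.

Rogosinski's inequality \cite[\S2.8]{Du} states that if $\sum a_j\lambda^j$ is analytic in the unit disc and its imaginary part has the sign of $\Imag\lambda$, then $|a_j|\le ja_1$ for $j\ge1$. Applied to $s$ in a disc about $it$, it gives
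\begin{equation}\label{rog}
s'(\tau)=\vartheta'(t)\big(1+O(|\tau-it|/\jt)\big)\qquad(\jt\ge2t_0,\ |\tau-it|\le c\jt)
\end{equation}
with a smaller $c$. Now $\zeta'=s'/z$, and by (b), $\zeta'$ tends locally uniformly to $1/(\tau(1-\tau))$, which is positive on $\sigma=1/2$. Together with Schwarz's lemma, these facts give (c) once $c$ is decreased again.

For bounded $\jt$, part (d) follows from (a) and (b). For large $\jt$, \eqref{rog} yields $\gamma\asymp\vartheta'\asymp\Real s(\tau_t)\gg X$. It also yields $\vartheta''/\vartheta'\ll1/\jt$, whence $\gamma\gg\jt^{-C}$. Cauchy's estimate gives $\gamma\ll\jt^{-2}$. By \eqref{UQ}, we then have $U(k)\ll k\gamma\log\jt$. Finally, $u(\tau_t)\ll k\gamma$, so that $E\ll k\Lambda$ by \eqref{E}.
\end{proof}

\section{Construction of the Blaschke products}\label{blaschke}

The next lemma supplies the test functions for both the upper and the lower bounds.

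\begin{lemma}\label{key}
Let $0\le b\ll\log E$, and let $n$ be an integer with $n=\nu-rb+O(1)$. For large $T$, there is a Blaschke product $B$ of degree $n$ in $\C_0$, with zeros in $|z|<1$, such that $F:=e^{-bs}B$ has the following properties.
\begin{itemize}
\item[(a)] $\|Fg\|_\mu\le(1+o(1))e^{-E}\|g\|$ for $g$ in $H^2$.
\item[(b)] For $g$ in $H^2$ and $f$ analytic in $|z|<1$, put
\[ L_g(f):=\frac1{2\pi i}\oint\frac{fg}F\,ds, \]
where the contour surrounds the zeros of $B$. Then $|L_g(f)|\le(1+o(1))e^E\|g\|\,\|f\|_\mu$.
\item[(c)] $\sup|F|w\le(1+o(1))e^{-E}$.
\item[(d)] $|F|\le e^{-(1+c)E}$ for $|z|\le1/2$, with a constant $c>0$. Moreover, $-\log|B(s)|\asymp E\Real s/|s|^2$ for $s$ in $\C_0$ with $|s|\ge3$, with absolute constants.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$. For $j=1,2$, let $\Gamma_j$ be the image of the curve $\tau_t+j\varepsilon\jt$. By Lemma~\ref{geometry}(c), $\Gamma$ and the $\Gamma_j$ are uniformly Lipschitz graphs over $\theta$. They wind once about $z=0$, because $(s-1)/(s+1)$ has no zeros in the region and winds once along $\sigma=0$. By the argument principle, $s$ maps the annulus $0<\sigma<1/2+2\varepsilon\jt$, taken modulo $iT$, conformally onto the part of $\C_0$ outside $\Gamma_2$.

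Given $\theta$, let $t$ be the parameter of the point of $\Gamma$ with that angle, and evaluate $k$, $X$, $\gamma$, and $\Lambda$ at $t$. Then $\Gamma_j$ is given by $x=x_j(\theta)=X+(j\varepsilon+O(\varepsilon^2))\Lambda$. Since $X=o(\Lambda)$, the segment $0<x\le x_2(\theta)$ corresponds to points with $|\tau-\tau_t|\ll|x-X|/\gamma$ in the disc of Lemma~\ref{geometry}(c). Integrating $d\Phi=K\,d\zeta$ along it and using \eqref{E}, we get
\begin{equation}\label{taylor}
u=E+kx-U(k)+O\big(k(x-X)^2/\Lambda\big).
\end{equation}

\emph{An approximate solution.} Put
\[ \Psi(\tau):=\lim_{M\to\infty}\sum_{|m|\le M}\pi\cot\pi(\tau-imT). \]
Its real part vanishes on $\sigma=0$ and on $\sigma=1/2$, and $\Psi(\tau+iT)=\Psi(\tau)-2\pi i$. The function $s-r\Psi$ has no poles in the closed annulus. Hence
\[ G_0:=\exp\big(-\Phi+b(s-r\Psi)-(n-\nu+rb)\omega\tau\big) \]
is single-valued, analytic, and zero-free there. On the line $\Real s=0$, it is unimodular and has the winding number of a Blaschke product of degree $n$.

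Set $Y:=k\min\big((x-X)^2/X,\,|x-X|\big)$. Since $kX\gg1$, we have $|x-X|\ll(X/k)^{1/2}(1+Y)$. On our segment, $\sigma\ll1+|x-X|/X\ll1+Y$. Also $\Real\Psi\ll|x-X|$, because $\Psi'\ll e^{-\jt}$ and $\gamma\gg\jt^{-C}$. As $b\ll\log k$, it follows that $b\Real\Psi$ and $\omega\sigma$ are $o(1+Y)$. The error in \eqref{taylor} is $O(Y\max(X,|x-X|)/\Lambda)$. Thus
\begin{equation}\label{profile}
|e^{-bs}G_0|=e^{-E+U(k)-kx+\eta},\qquad|\eta|\le C\varepsilon Y+o(1),
\end{equation}
for $0<x\le x_2(\theta)$, with $C$ independent of $\varepsilon$. Moreover, $\eta=o(1)$ when $Y$ is bounded.

To control $\eta$, we use Chernoff's device. Let
\[ j:=k-2\kappa k\operatorname{sgn}(x-X)\min(|x-X|/X,1), \]
where $\kappa>0$ is a small constant. Since $U''\ll X/k$ on $[k/2,2k]$, Taylor's formula gives $jx-U(j)\le kx-U(k)-\kappa Y$. Testing $w$ with the integer part of $j$, and comparing $\mu_k$ with $\mu_j$ on the side of $x$ away from $X$, we obtain
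\begin{equation}\label{chernoff}
w\le(1+o(1))e^{kx-U(k)-\kappa Y},\qquad\mu_k(\{Y\ge y\})\ll e^{-2\kappa y}.
\end{equation}
We choose $\varepsilon$ so that $4C\varepsilon\le\kappa$.

\emph{The correction.} On $\Gamma_1$ and $\Gamma_2$, the exponent in \eqref{profile} is at most $-E-\varepsilon k\Lambda/2$. By Lemma~\ref{geometry}(d) and the bound on $b$, we have $|G_0|\le e^{-(1+2c)E}$ on these curves for some $c>0$. Let $G_1$ be the Cauchy integral of $G_0$ over $\Gamma_2$. The function $G$ that equals $G_1$ inside $\Gamma_2$ and $G_0+G_1$ outside is analytic on the closed half-plane, including $\infty$.

The distance between the two Lipschitz curves is $\gg T^{-C}$. So, on and outside $\Gamma_1$,
\[ G_1\ll e^{-(1+2c)E}\log T=o(e^{-(1+c)E}). \]
Therefore $|G|=1+o(1)$ on $\Real s=0$, and $G$ has $n$ zeros in $\C_0$. Let $B$ be the Blaschke product with these zeros. Then $|B|\sim|G|$ uniformly. By the maximum principle,
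\begin{equation}\label{F}
\begin{aligned}
|F|&=(1+o(1))|e^{-bs}G_0|+o(e^{-(1+c)E})&&\text{outside }\Gamma_1,\\
|F|&\le e^{-(1+c)E}&&\text{on and inside }\Gamma_1.
\end{aligned}
\end{equation}
This gives the first statement in (d). Since $w\le1$, part (c) follows from \eqref{profile}--\eqref{F}.

\emph{The norm estimates.} Fix a compact interval $\mathcal I'\subset\mathcal I$ with $\int_{\mathcal I'}\varpi>1-\delta$. For $v$ in $\mathcal I'$, equation \eqref{v} defines a closed curve on which $Y\ll1$ and $x=o(1)$. Its slope is $O(X/\Lambda)=o(1)$, because $dk/d\theta\ll k/\Lambda$. On this curve,
\[ kx-U(k)=-Q(k)+vk|U''(k)|^{1/2} \]
is bounded above, by \eqref{UQ}. Hence $|G_0|\gg e^{-E}$ on the curve and, by the minimum modulus principle, outside it. The curve thus surrounds all the zeros of $B$. By \eqref{profile}, \eqref{F}, and Lemma~\ref{measure},
\begin{equation}\label{layer}
|F|^2d\mu(x)=(1+o(1))e^{-2E}\varpi(v)\,dv\qquad(v\in\mathcal I').
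\end{equation}
For each $\theta$, the remaining mass of $|F|^2d\mu$ is $O(\sqrt\delta\,e^{-2E})$, by \eqref{profile}--\eqref{F} and the Cauchy--Schwarz inequality. We apply the second part of Lemma~\ref{curves} on the curves and the first part elsewhere. Letting $\delta\to0$, we get (a).

If we compute $L_g(f)$ on one of these curves, then Lemma~\ref{curves} gives
\[ |L_g(f)|^2\le(1+o(1))\|g\|^2\int\frac{|f|^2}{|F|^2}\frac{d\theta}{2\pi}. \]
Integrating against $\varpi(v)\,dv$ over $\mathcal I'$ and using \eqref{layer}, we get (b).

Finally, the zeros $s_j$ of $B$ satisfy $|s_j|<2$. Hence $-\log|B(s)|\asymp|s|^{-2}\Real s\sum_j\Real s_j$ for $|s|\ge3$. The point $s=4$ corresponds to $\tau=1/4+o(1)$, so that $-\log|B(4)|\sim E/2$ by Lemma~\ref{geometry}(b). This completes the proof of (d).
\end{proof}

\section{From the half-plane to Dirichlet series}\label{dirichlet}

We now express $a_n(\Cp)$ through the solution of \eqref{system}.

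\begin{theorem}\label{param}
If $T\to\infty$ and the integer $n$ satisfies
\begin{equation}\label{index}
n=\nu-\tfrac12rR\log E+O(1),
\end{equation}
then $a_n(\Cp)\sim R^{-1/2}e^{-E}$.
\end{theorem}

Condition \eqref{index} is unaffected by bounded changes of $n$. By \eqref{JC}, it therefore suffices to bound $a_n(J)$ from below and $a_{n+1}(J)$ from above. Since $r\to1$, Lemma~\ref{key} applies with any $b=\frac12R\log E+O(1)$.

\subsection{The estimate from below}
Let $N:=\lceil A\sqrt E\rceil$, where $A$ is a large constant, and take $b:=R\log(2N)$. Let $g$ be a unit vector in the $n$-dimensional space $H^2\ominus BH^2$. We shall show that
\begin{equation}\label{sampling}
\|L_g\|_{\mathscr D^*}^2\ge(1-o(1))/R.
\end{equation}
By Lemma~\ref{key}(b), the adjoint of $J$ is then bounded below by $(1-o(1))R^{-1/2}e^{-E}$ on an $n$-dimensional space. This gives the required bound for $a_n(J)$.

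The function $g/B$ is rational, vanishes at $\infty$, and has its poles among the zeros of $B$. Put $\psi(y):=\frac1{2\pi i}\oint e^{-ys}(g/B)\,ds$. By Plancherel's theorem and the definition of $\mathscr D$,
\[ \int_0^\infty|\psi(y)|^2dy=1,\qquad\|L_g\|_{\mathscr D^*}^2=\sum_{j\ge1}\frac1j\Big|\psi\Big(R\log\frac j{2N}\Big)\Big|^2. \]
On the circle $|s|=\sqrt E$, we have $g/B\ll e^{C\sqrt E}|\Real s|^{-1/2}$. In $\C_0$, this follows from Lemma~\ref{key}(d), and in the left half-plane $g/B$ is a unit vector of the Hardy space. Hence
\begin{equation}\label{growth}
\psi(y)\ll e^{C\sqrt E(1+|y|)},\qquad y\in\C.
\end{equation}

We insert an analytic cutoff. For $\Real\lambda>0$, set
\[ \chi(\lambda):=\int_0^\lambda\frac{v^{N-1}e^{-v}}{(N-1)!}\,dv,\qquad
S(\lambda):=\frac{\chi(\lambda)}\lambda\,\psi\Big(R\log\frac\lambda{2N}\Big)\,\overline{\psi\Big(R\log\frac{\bar\lambda}{2N}\Big)}. \]
On the positive axis, $\chi$ increases from $0$ to $1$, and $\chi(2N)\to1$. In the half-plane,
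\[ |\chi(\lambda)|\le|\lambda|^N/N!\le\pi^{-N}e^{\pi|\lambda|}. \]
Let $\lambda_0$ be a point of $\Z+1/2$ nearest to $N/10$. Since $\log\pi-\pi/10>4/5$, we see from \eqref{growth} that $S(\lambda_0+iv)\ll e^{-N/2+4|v|}$ if $A$ is large enough.

For fixed $T$, $\psi$ is an exponential polynomial that decays on the positive axis. So $S(\lambda)\ll|\lambda|^{-1-\delta}(1+|\Imag\lambda|)^N$ for $\Real\lambda\ge\lambda_0$, with some $\delta>0$, and the Abel--Plana formula applies. It gives
\[ \Big|\sum_{j>\lambda_0}S(j)-\int_{\lambda_0}^\infty S(\lambda)\,d\lambda\Big|\le\int_{-\infty}^\infty\frac{|S(\lambda_0+iv)|}{1+e^{2\pi|v|}}\,dv=o(1). \]
The sum is at most $\|L_g\|_{\mathscr D^*}^2$, and the integral on the left is at least $\chi(2N)/R$. This proves \eqref{sampling}.

\subsection{The estimate from above}
Here we first merge the lowest frequencies into a single one. Let
\[ N:=\lceil\sqrt E\rceil,\qquad\bar y:=\frac1N\sum_{j\le N}y_j,\qquad a:=N/A,\qquad b:=\bar y-A, \]
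where $A$ is a large constant. Then $b=\frac12R\log E+O(1)$. Let $\mathcal V$ denote integration in $z$ from $0$. For a unit vector $f$ in $\mathscr D$, define
\[ \tilde f:=\prod_{j\le N}(1-y_j\mathcal V)(1-\bar y\mathcal V)^{-1}f. \]
With $\partial=d/dz$, we have $(\partial-\bar y)^N\tilde f=\prod_{j\le N}(\partial-y_j)f$. Therefore $e^{\bar ys}\tilde f=f_1+p$, where $p$ is a polynomial of degree less than $N$ and
\[ f_1(s):=\sum_{j>N}\lambda_j\alpha_jj^{-1/2}e^{-(y_j-\bar y)s},\qquad\lambda_j:=\prod_{i\le N}\frac{y_j-y_i}{y_j-\bar y}. \]
The inequality of arithmetic and geometric means shows that $0<\lambda_j\le1$.

The function $(1+s/a)^{-N}$ is the Laplace transform of a gamma density $\varrho$, which is unimodal with maximum $O(\sqrt N)$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\|(1+s/a)^{-N}f_1\|^2\le\sup_y\sum_{j>N}\frac{\varrho(y-y_j)}j\le\frac1R+O(N^{-1/2}).
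\end{equation}
In the last step we used $1/j\le(y_j-y_{j-1})/R$, which gives a Riemann sum of mesh at most $R/N$.

Put $g:=(1+s/a)^{-N}(f_1+p)$. It belongs to $H^2$ and depends linearly on $f$. We restrict $f$ by the $n$ linear conditions $g\in BH^2$.

Let $\Pi$ be the orthogonal projection onto the space of all $(1+s/a)^{-N}p$ with $\deg p<N$. If $H^2$ is transferred to the unit disc by $(s-a)/(s+a)$, then $\Pi$ selects the first $N$ Taylor coefficients. On the circle of radius $1/2$ in that disc, Lemma~\ref{key}(d) gives $|B|\le e^{-c'AN}$ with an absolute constant $c'>0$. By Cauchy's estimates,
\[ \|\Pi g\|\ll2^Ne^{-c'AN}\|g\|=o(\|g\|) \]
if $A$ is large. But $g-\Pi g=(1-\Pi)\big((1+s/a)^{-N}f_1\big)$, so \eqref{tail} yields $\|g\|\le(1+o(1))R^{-1/2}$.

For $|z|<1$, we have $\tilde f=e^{-\bar ys}(1+s/a)^Ng=(1+o(1))e^{-bs}g$. Parts (a) and (d) of Lemma~\ref{key} now give
\begin{equation}\label{tilde}
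\|\tilde f\|_\mu\le(1+o(1))R^{-1/2}e^{-E},\qquad\max_{|z|\le1/2}|\tilde f|\ll e^{-(1+c)E}.
\end{equation}

It remains to return to $f$. The product $\prod_{j\le N}(1-\bar yv)/(1-y_jv)$ is uniformly bounded for $|v|\le1/(Ny_N)$. Hence
\[ f=\tilde f+\sum_{l\ge1}e_l\mathcal V^l\tilde f,\qquad e_l\ll(Ny_N)^l. \]
The monomials $z^k$ are orthogonal for $\|\cdot\|_\mu$, and their norms decrease. Thus $\mathcal V^l$ has norm at most $1/l!$, and at most $M^{-l}$ on functions vanishing to order $M$ at $0$.

Split the Taylor series of $\tilde f$ at degree $M:=\lceil E^{3/4}\rceil$. Since $Ny_N=o(M)$, the high part contributes at most $(1+o(1))\|\tilde f\|_\mu$ to $\|f\|_\mu$. By \eqref{tilde}, the low part contributes $O(e^{Ny_N}2^Me^{-(1+c)E})=o(e^{-E})$. We conclude that $a_{n+1}(J)\le(1+o(1))R^{-1/2}e^{-E}$, and Theorem~\ref{param} is proved.

\section{Proof of Theorem~\ref{main}}\label{proof1}

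The function $\nu-\frac12rR\log E$ is continuous in $T$ and tends to infinity. For each large $n$, we choose $T$ so that it equals $n$. Then $T\to\infty$ with $n$. By Theorem~\ref{param}, we have to show that $W(n,\sqrt n)\sim e^{-E}$. In our normalization, the factor $y^{1/2-s}$ has modulus $e^{-R\log y\,\Real s}$.

Since $n\gg E$, we may apply Lemma~\ref{key}(c) with $b=\frac12R\log E-C\le R\log\sqrt n$. This gives $W(n,\sqrt n)\le(1+o(1))e^{-E}$.

For the converse, we take means over $\Gamma$ with respect to $dt/T$. Let $B$ be any Blaschke product of degree $n$. The mean of $\log|B(s(\sigma+it))|$ is convex in $\sigma$, with value $0$ and derivative $-n\omega$ at $\sigma=0$. Its value at $\sigma=1/2$ is therefore at least $-\pi n/T$. Next, $s-r\Psi-r\omega\tau$ is periodic, analytic in the strip, and imaginary on $\sigma=0$. So the mean of $\Real s$ over $\Gamma$ is $\pi r/T$.

By concavity, $U(j)-jX\le Q(k)$ for all $j\ge0$. Since $m_j\sim e^{-2U(j)}$ and $\min_t Q(k(t))\to\infty$, it follows that $\log w\ge-Q(k)-o(1)$ on $\Gamma$. Adding the three means and using \eqref{mean}, we find that
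\begin{equation}\label{Wlower}
\log W(n,y)\ge-E-\frac\pi T(n+rR\log y-\nu)-o(1)=-E-\frac{\pi rR}T\log\frac y{\sqrt E}-o(1).
\end{equation}
Since $n\ll ET$, this gives $W(n,\sqrt n)\ge(1-o(1))e^{-E}$. The proof is complete.\qed

\medskip
We can now verify the claim that follows Theorem~\ref{main}. If $\rho_j\asymp1/(j\log^2(j+1))$, then $U'(k)\asymp1/\log k$, and so $\log k_*\asymp T^2$. Since $E\sim2k(0)\gg k_*/T^2$, we have $\log E\gg T^2$. Thus \eqref{Wlower} shows that $e^EW(n,n^\alpha)\to\infty$ for $0\le\alpha<1/2$.

\section{Proof of Theorem~\ref{weyl}}\label{proof2}

We keep the same choice of $T$. We modify $V$ on a bounded interval so that it becomes smooth, increasing, and concave on $[0,\infty)$. This changes $\mathcal N(E)$ by $O(\sqrt E)$. Afterwards, $2\pi\mathcal N(E)$ is the area of the set $\{(\xi,\vartheta):\xi>0,\ \frac12\xi\vartheta^2+V(\xi)\le E\}$, while $2\pi\nu$ is the area under the curve $(\xi(t),\vartheta(t))$. To compare the two, put
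\[ H(t):=\tfrac12\xi(t)\vartheta(t)^2+V(\xi(t)). \]

\subsection{Proof of part (a)}
We claim that, uniformly for $0<t<T$,
\begin{equation}\label{ham}
\vartheta'\sim\vartheta^2+2V'(\xi),\qquad H-E=o(\xi\vartheta'),\qquad\xi\vartheta'\gg1.
\end{equation}
For bounded $\jt$, Lemma~\ref{geometry}(b) gives $\xi\vartheta^2\sim\xi\vartheta'\sim2E$, whereas $V(\xi)$ and $\xi V'(\xi)$ are $o(E)$.

For large $\jt$, we insert \eqref{rog} into the identity $2\Real s(\tau_t)=|s(\tau_t)|^2+1-e^{-2X}$ and into the definition of $u$. This gives
\[ \vartheta'=\vartheta^2+2X+O(\vartheta'/\jt),\qquad u(\tau_t)=\tfrac12\xi\vartheta'\big(1+O(1/\jt)\big). \]
By \eqref{strip} and Lemma~\ref{U}, we have $\xi/k=1+O(1/\jt)$ and $U(k)-V(\xi)\ll kX/\jt$. Now \eqref{ham} follows from \eqref{E} and the bound $kX\gg1$.

Let $\delta=o(1)$, and let $\xi_\delta(t)$ solve $\frac12\xi_\delta\vartheta^2+V(\xi_\delta)=E+\delta$. By \eqref{ham}, the derivative of the left side with respect to $\xi_\delta$ is $\sim\vartheta'/2$ as long as $\xi_\delta\sim\xi$. Hence $\xi_\delta-\xi=(2+o(1))(E+\delta-H)/\vartheta'$. Integrating with respect to $\vartheta$, we get, for the original function $\mathcal N$,
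\begin{equation}\label{area}
\mathcal N(E+\delta)-n=\frac1\pi\int_0^T(1+o(1))\big(E+\delta-H(t)\big)\,dt+O(\sqrt E).
\end{equation}
By \eqref{ham}, the right side is $o(\nu)=o(n)$. Theorem~\ref{param} allows us to take $E+\delta=-\log(\sqrt R\,a_n(\Cp))$, which proves (a).

\subsection{Proof of part (b)}
The hypothesis implies $\int_1^\infty D_1(k)k^{-3/2}dk<\infty$, and hence $U(k)=o(\sqrt k)$. We shall prove that
\begin{equation}\label{goal}
\sqrt E=o(T),\qquad\int_0^T|H-E|\,dt=o(\sqrt E).
\end{equation}
If $\delta$ tends to $0$ slowly enough, then \eqref{area} and \eqref{goal} show that $\mathcal N(E+\delta)-n$ has the sign of $\delta$. Thus $\mathcal N^{-1}(n)=E+o(1)$, and (b) follows from Theorem~\ref{param}.

We use Cauchy's estimates in the discs of Lemma~\ref{geometry}(c). Expanding $\log K$ about $\tau_t$ and recalling that $K(it)=\xi(1-i\vartheta)$, we obtain, for $\jt\ge2$,
\begin{equation}\label{second}
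(\log k)'=-2\vartheta+O(\jt^{-3}),\qquad\xi=k\big(1+O(\jt^{-2})\big).
\end{equation}
With \eqref{theta}, this gives $k\ll E\jt^2$, and so $kX\ll D_1(E\jt^2)$.

At $t=T/2$, we have $\vartheta=k'=0$. On the segment from $it$ to $\tau_t$, the function $\zeta$ then increases from $0$ to $X$, and $K=k(1+O(T^{-2}))$. Therefore \eqref{E} becomes
\begin{equation}\label{mid}
E=U(k)+O(kX/T^2)\qquad\text{at }t=T/2.
\end{equation}
In particular, $E=o(\sqrt E\,T)$, which is the first claim in \eqref{goal}.

The function $-\Xi s^2=2K(1-\cosh\zeta)$ is analytic and periodic for $0\le\sigma\le1/2$. It equals $\xi\vartheta^2$ on $\sigma=0$, and its imaginary part on $\Gamma$ is $-2k\sinh X\sin\theta$. The Poisson formula and the Cauchy--Riemann equations give
\[ \big(\tfrac12\xi\vartheta^2\big)'=\pi P^2*(k\sinh X\sin\theta). \]
The kernel $\pi P^2$ is even, decays exponentially, and has integral $2$. For $\jt\ge2$, Taylor's formula gives $\sin\theta=\vartheta+O(\jt^{-3})$ on $\Gamma$, and $(kX\vartheta)''\ll kX\jt^{-3}$. As $\log(kX)$ has derivative $O(1/\jt)$, the convolution equals $2kX\vartheta+O(kX\jt^{-3})$. Its main term cancels that of $(U(k))'=kX(\log k)'$, by \eqref{second}. Hence
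\[ \big(\tfrac12\xi\vartheta^2+U(k)\big)'\ll kX\jt^{-3}. \]
This also holds for $\jt\le2$, where both derivatives are $O(kX)$.

Finally, $V(\xi)-U(k)$ is $O(kX\jt^{-2})$ for $\jt\ge2$, by \eqref{second} and Lemma~\ref{U}, and it is $o(\sqrt E)$ for $\jt\le2$. Integrating from $T/2$ and using \eqref{mid}, we conclude that
\[ \int_0^T|H-E|\,dt\ll o(\sqrt E)+\int_1^\infty\frac{D_1(Et^2)}{t^2}\,dt
=o(\sqrt E)+\frac{\sqrt E}2\int_E^\infty\frac{D_1(k)}{k^{3/2}}\,dk. \]
This proves \eqref{goal}.\qed

\subsection{Proof of Corollary~\ref{examples}}
Recall that $V(t)=\frac12\sum_j\ell(2\rho_jt)-\frac14\log(4\pi t)$, where $\ell(v)\sim v$ at $0$ and $\ell(v)=\frac12\log(2\pi v)+o(1)$ at $\infty$.

In case (a), a Riemann sum gives $V(t)\sim\frac12C_\beta(2At)^{1/\beta}$, whence
\[ \mathcal N(E)\sim\frac{\beta\,\mathrm B(\beta/2,3/2)}{\pi\sqrt A}\Big(\frac2{C_\beta}\Big)^{\beta/2}E^{(\beta+1)/2}. \]
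In case (b), $V(t)\sim(\log t)^2/(8\lambda)$, whence $\log\mathcal N(E)\sim\sqrt{2\lambda E}$. In case (c),
\[ V(t)=\frac{d-1}4\log(4\pi t)+\frac14\log(\rho_1\cdots\rho_d)+o(1), \]
whence $\mathcal N(V(t))\sim\sqrt{(d-1)t/\pi}$. Each assertion now follows from Theorem~\ref{weyl}(a).\qed

\section{Concluding remarks}\label{end}

Theorem~\ref{main} covers every compact operator in Theorem~A. The only extra hypothesis in this paper is the one in Theorem~\ref{weyl}(b), under which the extremal problem may be replaced by a single integral. We have not determined the exact range of validity of that replacement.

The proof uses the fact that bounded changes of $n$ and $b$ alter the estimates only by a factor $1+o(1)$. When $\Real c_1-R>1/2$, the approximation numbers decay geometrically \cite{QS}, and this freedom is lost. An asymptotic formula in that case would seem to require the precise constant in front of $\sqrt n$, which the arguments of Section~\ref{dirichlet} do not provide.

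\end{document}
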